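\documentclass[a4paper]{amsart}

\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\Ds}{\mathcal D^{s,2}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\Capa}{\mathop{\rm Cap}\nolimits^s_{\R^N}}
\newcommand{\dist}{\mathop{\rm dist}\nolimits}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Convergence of fractional eigenvalue expansions]{On the convergence of eigenvalue expansions for the fractional Laplacian under removal of a small set}
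\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the Dirichlet eigenvalues of the restricted fractional Laplacian $(-\Delta)^s$ in $\Omega\setminus\eps K$, where $\Omega\subset\R^N$ is a bounded open set and $K$ is an arbitrary compact set. For all $N\geq1$ and $s\in(0,1)$ we show that every eigenvalue, simple or multiple, has a complete expansion as $\eps\to0^+$. For $2s<N$ we identify the leading term of every branch. We then determine when the expansions converge. If $K$ is neither polar nor a point, they all converge if and only if the nonzero distances of $sk-N/2$ from the integers are at least $c^kk^{-2sk}$ for some $c>0$. This condition fails on a dense set of Liouville numbers, and for such $s$ the expansion of the first eigenvalue diverges whatever the domain and the hole.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the Dirichlet eigenvalues of the fractional Laplacian $(-\Delta)^s$ in a bounded open subset of $\R^N$ from which a small copy $\eps K$ of a compact set has been removed. Our purpose is to expand them to all orders in $\eps$ and to decide when the expansions converge. The answer turns out to be independent of the domain and of the hole. It is an arithmetic condition on $s$, see Definition \ref{def:D} below.

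For the classical Laplacian, the link between capacity and the effect of a small hole on the spectrum goes back to Rauch and Taylor \cite{RT}. First order asymptotics can be found in \cite{AFHL,Courtois,Flucher,Ozawa}, and asymptotic expansions to all orders in \cite{MNP}. Convergent series for the associated capacities were obtained in \cite{ABLM}. The branches issuing from a multiple eigenvalue were described in \cite{ALM} and its corrigendum.

The fractional problem was first studied by Abatangelo, Felli and Noris \cite{AFN}. They found the first term of the variation of a simple eigenvalue when $2s<N$, see \eqref{eq:AFN} below. Recently Felli, Roychowdhury and Siclari \cite{FRS} treated multiple eigenvalues, in the same range of $s$ and for general families of holes, up to an error which is small compared with the capacity of the hole. When the hole shrinks to a point, this gives the leading term of at most one branch. We also mention the abstract first order results in \cite{BORS,BS}, and \cite{GL} for matched asymptotics of hitting times in dimension one.

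To state our results, let $N\geq1$ and $s\in(0,1)$, and write $\N=\{0,1,\dots\}$, $\N_*=\N\setminus\{0\}$. For a bounded open set $\omega\subset\R^N$, let $\Ds(\omega)$ be the closure of $C_c^\infty(\omega)$ in $H^s=H^s(\R^N)$. We denote by $0<\lambda_1^s(\omega)\leq\lambda_2^s(\omega)\leq\dots$ the eigenvalues of
\[
(-\Delta)^su=\lambda u\quad\text{in }\omega,\qquad u\in\Ds(\omega).
\]
A compact set is \emph{polar} if it supports no nonzero element of $H^{-s}$. Removing such a set does not change the spectrum. If $2s<N$, the polar sets are those of zero fractional capacity. If $2s>N$, only the empty set is polar.

Throughout the paper $\Omega\subset\R^N$ is a bounded open set with $0\in\Omega$, and $K\subset\R^N$ is a compact set which is not polar. No regularity is assumed. For small $\eps\geq0$ we put
\[
\Omega_\eps=\Omega\setminus\eps K,\qquad \lambda_j(\eps)=\lambda_j^s(\Omega_\eps).
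\]
Thus $\Omega_0=\Omega\setminus\{0\}$, and $\lambda_j(0)=\lambda_j^s(\Omega)$ if $2s\leq N$. For $2s<N$ and $f$ smooth near $K$, the fractional $f$-capacity of \cite{AFN} is
\[
\Capa(K,f)=\inf\left\{\int_{\R^N}|\xi|^{2s}|\widehat w|^2\,d\xi:\ w\in C_c^\infty(\R^N),\ w=f\text{ near }K\right\},
\]
where $\widehat w$ is the unitary Fourier transform. According to \cite[Theorem 1.7]{AFN}, if $2s<N$ and $\lambda_j^s(\Omega)$ is simple, then
\begin{equation}\label{eq:AFN}
\lambda_j(\eps)-\lambda_j(0)=\eps^{N-2s+2\gamma}\big(\Capa(K,\hat\psi)+o(1)\big),
\end{equation}
where $\gamma$ and $\hat\psi$ are the vanishing order and the blow-up profile at $0$ of the normalized eigenfunction. The coefficient is shown there to be positive when $K$ has positive Lebesgue measure.

\begin{definition}\label{def:D}
For $k\in\N_*$ let $d_k=\dist(sk-N/2,\Z)$. We say that $s$ satisfies condition \eqref{eq:D} if there exists $c>0$ such that
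\begin{equation}\label{eq:D}\tag{D}
d_k\geq c^k\,k^{-2sk}\qquad\text{whenever }d_k\neq0.
\end{equation}
\end{definition}

Every rational number satisfies \eqref{eq:D}. The numbers which do not are Liouville numbers, so they form a set of Hausdorff dimension zero. This set equals $\bigcap_n\bigcup_k\{s:0<d_k<n^{-k}k^{-2sk}\}$, hence it is a dense $G_\delta$ in $(0,1)$.

Our first result extends \eqref{eq:AFN} to all orders, with no restriction on $s$ or on the multiplicity.

\begin{theorem}\label{thm:expansion}
Let $N\geq1$, $s\in(0,1)$ and $j\in\N_*$.
\begin{enumerate}[\rm(i)]
\item Let $2s=p/q$ with $p,q\in\N_*$ coprime. There exist $M\in\N$ and a function $F$, real analytic near the origin of $\R^2$, such that for small $\eps>0$
\[
\lambda_j(\eps)=F\big(\eps^{1/q}|\log\eps|^M,\,|\log\eps|^{-1}\big).
\]
If $N$ is odd and $p$ is even, then $\lambda_j(\eps)$ is the sum of a convergent power series in $\eps^{1/q}$.
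\item Let $s$ be irrational. There exist generators $a,b>0$ of the group $\Z+2s\Z$ and real numbers $F_\nu$ such that
\begin{equation}\label{eq:series}
\lambda_j(\eps)\sim\sum_{\nu\in\N^2}F_\nu\,\eps^{a\nu_1+b\nu_2}\qquad\text{as }\eps\to0^+
\end{equation}
in the sense of asymptotic series. If \eqref{eq:D} holds, then for small $\eps$ the series converges absolutely and its sum is $\lambda_j(\eps)$.
\end{enumerate}
\end{theorem}

The constant term is $\lambda_j(0)$. To describe the next one, let $2s<N$ and let $\cE$ be a real eigenspace of $\Omega$, with the scalar product of $L^2$. Its elements are analytic near $0$ (see Lemma \ref{lem:green}). We write $\pi_nu$ for the homogeneous part of degree $n$ of the Taylor series of $u$ at $0$.

\begin{definition}\label{def:Q}
For $k\in\N$, a \emph{$k$-chain} is a sequence $v_0,\dots,v_k\in\cE$ such that the polynomials $p_n=\sum_{i=0}^n\pi_{n-i}v_i$ satisfy $\Capa(K,p_n)=0$ for all $n<k$. We let $\cE_k$ be the space of the initial terms $v_0$ of $k$-chains, and for $u\in\cE_k$ we set
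\[
Q_k(u)=\min\big\{\Capa(K,p_k):\ v_0,\dots,v_k\text{ is a $k$-chain with }v_0=u\big\}.
\]
\end{definition}

Then $\cE_0=\cE$, and $Q_k$ is a nonnegative quadratic form on $\cE_k$ with kernel $\cE_{k+1}$.

\begin{theorem}\label{thm:leading}
Let $2s<N$ and let $\lambda_0$ be an eigenvalue of $\Omega$ with eigenspace $\cE$. The variations $\lambda_j(\eps)-\lambda_0$, for the indices $j$ such that $\lambda_j(0)=\lambda_0$, are the following. For every $k\in\N$ and every positive eigenvalue $\beta$ of $Q_k$, counted with multiplicity, one of them equals
\[
\eps^{N-2s+2k}(\beta+o(1))\qquad\text{as }\eps\to0^+.
\]
The remaining $\dim\bigcap_k\cE_k$ variations vanish identically for small $\eps$.

If $s\leq1/2$, or if the Hausdorff dimension of $K$ satisfies $\dim_HK>N-1$, then $\cE_k$ consists of the eigenfunctions vanishing at $0$ to order at least $k$, no variation vanishes, and
\begin{equation}\label{eq:Qthick}
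Q_k(u)=\min\Big\{\Capa(K,\pi_ku+p):\ p\in\textstyle\sum_{n<k}\pi_n(\cE_n)\Big\}.
\end{equation}
\end{theorem}

For a simple eigenvalue with normalized eigenfunction $u$, the relevant $k$ is the least one such that $\beta=\Capa(K,\pi_ku)>0$. In particular, for $s\leq1/2$ formula \eqref{eq:AFN} is sharp for every $K$ of positive capacity. The minimization in \eqref{eq:Qthick} corresponds to the Gram--Schmidt procedure used for the Laplacian in the corrigendum to \cite{ALM}. Leading terms for $N=1\leq2s$ are given in Proposition \ref{prop:1d}.

Next we show that condition \eqref{eq:D} cannot be weakened at all.

\begin{theorem}\label{thm:divergence}
Suppose that \eqref{eq:D} fails and that $K$ is not a single point. Then the terms of the series \eqref{eq:series} are unbounded for every $\eps>0$ in each of the following cases:
\begin{enumerate}[\rm(a)]
\item $j=1$;
\item $2s<N$, $\lambda_j^s(\Omega)$ is simple, and its eigenfunction does not vanish at $0$;
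\item $2s<N$, $\dim_HK>N-1$, and $j$ is arbitrary.
\end{enumerate}
If $s<1/2$, case {\rm(c)} applies to every $K$ and every $j$.
\end{theorem}

Theorems \ref{thm:expansion} and \ref{thm:divergence} together give our main result.

\begin{theorem}\label{thm:main}
Let $N\geq1$ and $s\in(0,1)$. Let $\Omega\ni0$ be a bounded open set and let $K$ be a compact set which is neither polar nor a single point. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item for every $j$, the expansion of $\lambda_j(\eps)$ converges to $\lambda_j(\eps)$ for small $\eps$;
\item the expansion of $\lambda_1(\eps)$ converges for some $\eps>0$;
\item $s$ satisfies \eqref{eq:D}.
\end{enumerate}
\end{theorem}

The divisors $d_k$ come from the Green function of $(-\Delta)^s-\lambda$, which contains the powers $|x-y|^{2sk-N}$ with coefficients of size roughly $k^{-2sk}/d_k$. Small divisors of this kind are known to affect the series for the supremum of a stable process \cite{HK,Kuz}, and expansions in perforated sectors \cite{CDDM}, where nearly resonant powers are grouped in pairs as they are below. Here the eigenvalue depends nonlinearly on all these coefficients, and the main difficulty is to exclude cancellations. We do so by treating $\eps^a$ and $\eps^b$ as independent complex variables, and by estimating a determinant from above and from below at a point close to the real curve $\eps\mapsto(\eps^a,\eps^b)$.

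\begin{remark}
When \eqref{eq:D} fails and $s>1/2$, we do not know whether the expansion of \emph{every} nonconstant $\lambda_j(\eps)$ diverges outside cases (a)--(c). We also note that the phenomenon is specific to the restricted operator. The eigenvalues of the spectral fractional Laplacian are the $s$-th powers of the classical ones, so the arithmetic of $s$ plays no role for them.
\end{remark}

Section \ref{sec:prelim} contains preliminary material, and Section \ref{sec:green} describes the Green function near the origin. Theorems \ref{thm:expansion}, \ref{thm:leading} and \ref{thm:divergence} are proved in Sections \ref{sec:expansion}, \ref{sec:leading} and \ref{sec:divergence}. A polynomial inequality used in the last two sections is proved in Appendix \ref{sec:remez}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Series of monomials}
A \emph{monomial} is a function $\eps^\theta|\log\eps|^n$ with $\theta\in\Z+2s\Z$ and $n\in\Z$, where $n=0$ unless some $d_k$ vanishes. It is \emph{small} if it tends to $0$ as $\eps\to0^+$. For $2s=p/q$ in lowest terms, no $d_k$ vanishes exactly when $N$ is odd and $p$ is even. A \emph{chart} is one of the maps
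\[
z(\eps)=\big(\eps^{1/q}|\log\eps|^M,|\log\eps|^{-1}\big),\qquad z(\eps)=\eps^{1/q},\qquad z(\eps)=(\eps^a,\eps^b),
\]
according to the three cases of Theorem \ref{thm:expansion}. Distinct multi-indices $\nu$ give distinct monomials $z(\eps)^\nu$.

Finitely many small monomials can always be written in one chart as $z(\eps)^\nu$ with $\nu\geq0$. For rational $s$ it suffices to take $M$ large. For irrational $s$, let $p/q<2s<p'/q'$ be consecutive convergents of $2s$, and let $a=2sq-p$, $b=p'-2sq'$. Since $p'q-pq'=1$,
\[
n_1+2sn_2=(n_1q'+n_2p')\,a+(n_1q+n_2p)\,b.
\]
If $n_1+2sn_2>0$, both coefficients are positive once the convergents are close enough to $2s$.

If \eqref{eq:D} holds, we let $\cA$ be the class of functions which, for small $\eps>0$, equal $F(z(\eps))$ for some chart and some convergent power series $F$ with coefficients in a Banach space. If \eqref{eq:D} fails, so that $s$ is irrational, we let $\cA$ be the class of functions having an asymptotic expansion $F(z(\eps))$ with $F$ a formal power series. In both cases $\cA$ is stable under sums, products, and composition with maps which are analytic near the limit value.

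The next lemma adapts Rellich's theorem \cite{Rellich} to this class. Division by monomials was used for a similar purpose in \cite{KP}.

\begin{lemma}\label{lem:rellich}
\begin{enumerate}[\rm(i)]
\item If $f\in\cA$ has a nonzero series, then $f=\mathfrak m g$, where $\mathfrak m$ is a bounded monomial, $g\in\cA$ and $g(0^+)\neq0$. Consequently, if the quotient of an element of $\cA$ by a monomial is bounded, it belongs to $\cA$.
\item The ordered eigenvalues of a real symmetric matrix $A\in\cA$ belong to $\cA$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The set of multi-indices occurring in $F$ has finitely many minimal elements $\nu^i$ for the componentwise order. Hence $F=\sum_iz^{\nu^i}F_i$ with $F_i(0)\neq0$, and the $F_i$ converge if $F$ does. Let $\mathfrak m$ be the largest of the monomials $z(\eps)^{\nu^i}$ as $\eps\to0^+$. The quotients of the others by $\mathfrak m$ are small, so $f/\mathfrak m\in\cA$, and its limit is nonzero.

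(ii) We use induction on the size of $A$, and we may assume that $A$ has zero trace. If its series is zero, then the eigenvalues vanish (if \eqref{eq:D} holds) or are $O(\eps^n)$ for all $n$ (if it fails), so they belong to $\cA$. Otherwise $A=\mathfrak m\tilde A$ as in (i). The matrix $\tilde A(0^+)$ is nonzero and has zero trace, so it has two distinct eigenvalues. By Riesz projections and orthonormalization, the symmetric matrices near $\tilde A(0^+)$ are split into two blocks by an orthogonal matrix which depends analytically on them. The inductive hypothesis applies to the blocks of $\tilde A$. Finally, the eigenvalues can be ordered within $\cA$, because by (i) a real element of $\cA$ has either zero series or constant sign for small $\eps$.
\end{proof}

\subsection{Distributions supported on the hole}\label{sec:X}
Unless stated otherwise, spaces are complex and the pairing $\langle\cdot,\cdot\rangle$ is bilinear. Let
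\[
X=\{\mu\in H^{-s}:\mathop{\rm supp}\mu\subset K\},\qquad X_0=\{\mu\in X:\langle\mu,1\rangle=0\}.
\]
Since $X\neq\{0\}$ is stable under multiplication by smooth functions, $X_0\neq X$. A function of class $H^s$ near $K$ defines an element of the dual $X'$. We identify an operator $T:X\to X'$ with the form $T[\mu,\nu]=\langle\nu,T\mu\rangle$. A real symmetric form is \emph{coercive} if $T[\mu,\bar\mu]\geq c\|\mu\|^2$ for some $c>0$.

Let $P_\alpha$ and $P'_\alpha$ be the forms with kernels $|x-y|^{2\alpha}$ and $\partial_\alpha|x-y|^{2\alpha}$. We set
\[
\alpha_k=sk-\frac N2,\qquad c_k=\frac{\Gamma(-\alpha_k)}{4^{sk}\pi^{N/2}\Gamma(sk)}\quad\text{if }\alpha_k\notin\N .
\]
Let $\chi\in C_c^\infty$ be equal to $1$ near $K-K$. The Fourier transform of $\chi|x|^{2\alpha}$ is $O(|\xi|^{-N-2\alpha})$ at infinity. A factor $\log|x|$ adds at most a factor $\log|\xi|$, and none if $\alpha=0$. Hence $P_\alpha$ is bounded on $X$ for $\alpha\geq\alpha_1$, and $P'_\alpha$ is bounded for $\alpha>\alpha_1$ and for $\alpha=\alpha_1=0$. Estimating the $C^2$ norms of the kernels, we get
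\begin{equation}\label{eq:Pbound}
\|P_\alpha\|+\|P'_\alpha\|\leq C^\alpha\qquad\text{for }\alpha\geq2 .
\end{equation}

If $2s<N$, we let $T_0=c_1P_{\alpha_1}$. This is the Riesz energy, that is,
\begin{equation}\label{eq:riesz}
T_0[\mu,\bar\mu]=\int_{\R^N}|\xi|^{-2s}|\widehat\mu|^2\,d\xi .
\end{equation}
So $T_0$ is coercive, and the Hahn--Banach theorem gives, for real $f$,
\begin{equation}\label{eq:capdual}
\Capa(K,f)=\sup_{\mu\in X\setminus\{0\}}\frac{|\langle\mu,f\rangle|^2}{T_0[\mu,\bar\mu]}=\langle T_0^{-1}f,f\rangle .
\end{equation}
We recall that $\mu_K=T_0^{-1}1$ is a positive measure, the equilibrium measure of $K$ \cite{Landkof}. We also recall from \cite[Chapter 8]{Mattila} that, for $t>0$, a compact set of finite $\mathcal H^t$ measure carries no probability measure $\sigma$ with $\iint|x-y|^{-t}d\sigma\,d\sigma<\infty$, while a compact set of dimension larger than $t$ does. In particular $\dim_HK\geq N-2s$, which proves the last sentence of Theorem \ref{thm:divergence}.

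If $N=1\leq2s$, we let $T_0=c_1P_{\alpha_1}+\kappa P_0$ for $s>1/2$ and $T_0=-\frac1{2\pi}P_0'+\kappa P_0$ for $s=1/2$. Then \eqref{eq:riesz} holds for $\mu\in X_0$. Since $P_0[\mu,\bar\mu]=|\langle\mu,1\rangle|^2$, we can fix $\kappa$ so large that $T_0$ is coercive on $X$.

\subsection{Resolvents and continuity of the eigenvalues}
Let $L_\lambda=(-\Delta)^s-\lambda:H^s\to H^{-s}$. If $\lambda$ is not an eigenvalue of $\Omega$ and $f\in H^{-s}$, we denote by $G_\lambda f$ the unique $v\in\Ds(\Omega)$ such that $L_\lambda v=f$ in $\Omega$. The resolvent $G^\eps_\lambda$ of $\Omega_\eps$ is defined in the same way. For $v\in H^s$ and $\mu\in X$, let $J_\eps v\in X'$ and $\mu^\eps\in H^{-s}$ be given by
\[
\langle\mu,J_\eps v\rangle=\langle\mu^\eps,v\rangle=\langle\mu,v(\eps\,\cdot)\rangle .
\]
By means of a cut-off function, an element of $H^{-s}$ which vanishes in $\Omega_\eps$ coincides in $\Omega$ with $\mu^\eps$ for a unique $\mu\in X$. Hence, by duality,
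\begin{equation}\label{eq:subspace}
\Ds(\Omega_\eps)=\{v\in\Ds(\Omega):J_\eps v=0\}.
\end{equation}
In the same way, $\Ds(\Omega_0)$ equals $\Ds(\Omega)$ if $2s\leq N$, and $\{v\in\Ds(\Omega):v(0)=0\}$ if $2s>N$. Our main object is the symmetric form
\[
T(\lambda,\eps)[\mu,\nu]=\eps^{N-2s}\langle\nu^\eps,G_\lambda\mu^\eps\rangle,\qquad\mu,\nu\in X .
\]

\begin{lemma}\label{lem:krein}
Suppose that $\lambda$ is not an eigenvalue of $\Omega$. Then $\mu\mapsto G_\lambda\mu^\eps$ is an isomorphism from $\ker T(\lambda,\eps)$ onto the (possibly trivial) $\lambda$-eigenspace of $\Omega_\eps$. If $T=T(\lambda,\eps)$ is invertible, we have the Krein-type formula
\begin{equation}\label{eq:krein}
\langle f',G^\eps_\lambda f\rangle=\langle f',G_\lambda f\rangle-\eps^{N-2s}\langle T^{-1}J_\eps G_\lambda f,J_\eps G_\lambda f'\rangle,\qquad f,f'\in H^{-s}.
\end{equation}
\end{lemma}
\begin{proof}
The solutions $v\in\Ds(\Omega)$ of $L_\lambda v=f$ in $\Omega_\eps$ are the functions $G_\lambda f-\eps^{N-2s}G_\lambda\mu^\eps$ with $\mu\in X$. By \eqref{eq:subspace}, such a function lies in $\Ds(\Omega_\eps)$ if and only if $T\mu=J_\eps G_\lambda f$.
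\end{proof}

\begin{lemma}\label{lem:continuity}
As $\eps\to0^+$ we have $\lambda_j(\eps)\to\lambda_j(0)$ for every $j$. The spectral projection of $\Omega_\eps$ corresponding to the eigenvalues which tend to $\lambda_j(0)$ converges, as an operator on $L^2$, to the projection onto the $\lambda_j(0)$-eigenspace of $\Omega_0$.
\end{lemma}
\begin{proof}
The min-max principle with test functions in $C_c^\infty(\Omega_0)$ gives $\limsup\lambda_j(\eps)\leq\lambda_j(0)$. Thus, along subsequences, orthonormal eigenfunctions of $\Omega_\eps$ converge weakly in $H^s$, strongly in $L^2$, and uniformly if $2s>N$. The limits lie in $\Ds(\Omega_0)$ and are orthonormal eigenfunctions of $\Omega_0$. The eigenvalue of the $j$-th limit is at most $\lambda_j(0)$ for every $j$, hence equal to it. Both statements follow.
\end{proof}

\section{Local structure of the Green function}\label{sec:green}

We build a parametrix of $L_\lambda$ from the heat kernel (compare \cite{DFSS}, where the heat kernel is also used to prove analyticity). For $\lambda\in\CC$ let
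\[
E_\lambda(x)=\int_0^1(4\pi t)^{-N/2}e^{-|x|^2/4t}m_\lambda(t)\,dt,\qquad m_\lambda(t)=\sum_{k\geq1}\frac{\lambda^{k-1}t^{sk-1}}{\Gamma(sk)} .
\]
Convolution with $E_\lambda$, again denoted by $E_\lambda$, has symbol $\int_0^1e^{-t|\xi|^2}m_\lambda\,dt=O((1+|\xi|)^{-2s})$, so it maps $H^{-s}$ into $H^s$. For $r^s>|\lambda|$ we have $\int_0^\infty e^{-tr}m_\lambda\,dt=(r^s-\lambda)^{-1}$. Hence, for large $|\xi|$, the symbol of $S_\lambda=I-L_\lambda E_\lambda$ is
\[
(|\xi|^{2s}-\lambda)\int_1^\infty e^{-t|\xi|^2}m_\lambda(t)\,dt=O(e^{-|\xi|^2/2}),
\]
locally uniformly in $\lambda$.

Let $B_\rho=\{|x|<\rho\}\subset\R^N$, and let $\eta\in C_c^\infty(B_{5\rho})$ be equal to $1$ on $B_{4\rho}$. For $y\in B_\rho$ we put
\[
\mathsf a_y=(1-\eta)E_\lambda(\cdot-y),\qquad\mathsf b_y=S_\lambda\delta_y .
\]
Both extend to holomorphic $H^s$-valued functions of $(y,\lambda)\in\CC^N\times\CC$ for $|y|<\rho$. For $\mathsf b_y$ this follows from the Gaussian decay of the symbol. For $\mathsf a_y$ it holds even in $H^1$, because $\mathop{\rm Re}\sum_i(x_i-y_i)^2\geq|x|^2/2$ when $|x|\geq4\rho$.

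\begin{lemma}\label{lem:green}
\begin{enumerate}[\rm(i)]
\item If $v\in H^s$, $\mu\in H^{-s}$ and $L_\lambda v=\mu$ in $B_{5\rho}$, then
\[
v(x)=E_\lambda\mu(x)+\langle L_\lambda v-\mu,\mathsf a_x\rangle+\langle\mathsf b_x,v\rangle\qquad\text{in }B_\rho .
\]
In particular, if $\mu=0$, then $v$ is analytic in $B_\rho$.
\item Let $B_{5\rho}\subset\Omega$. On distributions in $H^{-s}$ supported in $B_\rho$, the form $\langle\nu,(G_\lambda-E_\lambda)\mu\rangle$ has a kernel $h_\lambda(x,y)$ which is holomorphic for complex $|x|,|y|<\rho$ and $\lambda$ outside the spectrum of $\Omega$. If $u_1,\dots,u_m$ is a real orthonormal basis of the $\lambda_0$-eigenspace of $\Omega$, then $h_\lambda(x,y)-\sum_iu_i(x)u_i(y)/(\lambda_0-\lambda)$ is holomorphic at $\lambda_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We drop the index $\lambda$. For (i), write $v=E\mu+E(Lv-\mu)+Sv$ and test with functions in $C_c^\infty(B_\rho)$, using that $Lv-\mu$ vanishes near the support of $\eta$.

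For (ii), let $\Theta=GL-I:H^s\to H^s$. Then $\Theta$ vanishes on $\Ds(\Omega)$, and $L\Theta f$ vanishes in $\Omega$ for every $f$. Expanding $G=(EL+S)G(LE+S)$ and using $ELE=E-SE$, we find
\[
G-E=EL\Theta E+S\Theta E+E\Theta^tS+SGS+ES .
\]
For $\mu\in C_c^\infty(B_\rho)$ we have $\eta E\mu\in\Ds(\Omega)$ and $(1-\eta)E\mu=\int\mu(y)\mathsf a_y\,dy$. Hence on $C_c^\infty(B_\rho)$, and then in general by mollification, the kernel is
\[
h_\lambda(x,y)=\langle L\Theta\mathsf a_y,\mathsf a_x\rangle+\langle\mathsf b_x,\Theta\mathsf a_y\rangle+\langle\mathsf b_y,\Theta\mathsf a_x\rangle+\langle\mathsf b_x,G\mathsf b_y\rangle+(E\mathsf b_0)(x-y).
\]
It is holomorphic, with at most simple poles in $\lambda$. Its principal part is that of $G_\lambda$ for real $x,y$, and therefore also for complex $x,y$.
\end{proof}

Let $l_k$ be the element of $\N$ nearest to $\alpha_k$, the larger one in case of a tie. Thus $|\alpha_k-l_k|=d_k$ when $\alpha_k\geq0$. We define
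\begin{equation}\label{eq:Rk}
R_k(\eps)=\begin{cases}
c_k\big(\eps^{2s(k-1)}P_{\alpha_k}-\eps^{N-2s+2l_k}P_{l_k}\big),&\text{if }\alpha_k\notin\N,\\[3pt]
c_k'\,\eps^{2s(k-1)}\big(P'_{l_k}+2\log\eps\,P_{l_k}\big),&\text{if }\alpha_k\in\N,
\end{cases}
\end{equation}
where $c_k'=(-1)^{l_k+1}/(4^{sk}\pi^{N/2}\Gamma(sk)\,l_k!)$. The reflection formula and Stirling's formula give
\begin{equation}\label{eq:ck}
C^{-k}\leq|c_k|\,d_k\,k^{2sk}\leq C^k\quad\text{if }d_k\neq0,\qquad|c_k'|\leq C^kk^{-2sk}.
\end{equation}
So \eqref{eq:D} says precisely that $|c_k|$ grows at most exponentially. For every $s$, the mean value theorem for $\alpha\mapsto\eps^{2\alpha}P_\alpha$ and \eqref{eq:Pbound} yield
\begin{equation}\label{eq:tail}
\|R_k(\eps)\|\leq C^kk^{-2sk}\eps^{2sk-4}\qquad\text{for }\alpha_k\geq3,\ 0<\eps<1 .
\end{equation}

\begin{proposition}\label{prop:T}
For small $\eps>0$ we have
\begin{equation}\label{eq:T}
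T(\lambda,\eps)=\sum_{k\geq1}\lambda^{k-1}R_k(\eps)+\eps^{N-2s}H(\lambda,\eps),
\end{equation}
where $H$ is holomorphic for $\eps$ in a complex disc centered at $0$ and $\lambda$ outside the spectrum of $\Omega$. Moreover $H(\lambda,0)$ is a multiple of $P_0$, and the principal part of $H$ at an eigenvalue $\lambda_0$ is $\sum_iJ_\eps u_i\otimes J_\eps u_i/(\lambda_0-\lambda)$.
\end{proposition}
\begin{proof}
For $\alpha\notin\N$, the series of the generalized exponential integral \cite[\S8.19]{DLMF} reads
\[
\int_0^1t^{\alpha-1}e^{-|x|^2/4t}\,dt=\Gamma(-\alpha)4^{-\alpha}|x|^{2\alpha}+\sum_{i\geq0}\frac{(-|x|^2/4)^i}{i!\,(\alpha-i)} .
\]
For $l\in\N$ we rewrite the right hand side as
\[
\Gamma(-\alpha)4^{-\alpha}\big(|x|^{2\alpha}-|x|^{2l}\big)+\left[\Gamma(-\alpha)4^{-\alpha}+\frac{(-1/4)^l}{l!\,(\alpha-l)}\right]|x|^{2l}+\sum_{i\neq l}\frac{(-|x|^2/4)^i}{i!\,(\alpha-i)} .
\]
Each of the three terms has a removable singularity at $\alpha=l$. By the maximum principle, the bracket is bounded on the disc $|\alpha-l|\leq1/2$, uniformly in $l$. We take $(\alpha,l)=(\alpha_k,l_k)$, multiply by $(4\pi)^{-N/2}\lambda^{k-1}/\Gamma(sk)$ and sum over $k$. The last two terms add up to a function $e_\lambda(x)$ which is holomorphic for $|x|<1$ and $\lambda\in\CC$. Hence
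\begin{equation}\label{eq:E}
E_\lambda(x)=\sum_{\alpha_k\notin\N}\lambda^{k-1}c_k\big(|x|^{2\alpha_k}-|x|^{2l_k}\big)+2\sum_{\alpha_k\in\N}\lambda^{k-1}c_k'|x|^{2l_k}\log|x|+e_\lambda(x),
\end{equation}
and the tails of the sums converge in $C^2$ near $0$. By Lemma \ref{lem:green}, the statement holds with $H$ the form with kernel $e_\lambda(\eps x-\eps y)+h_\lambda(\eps x,\eps y)$.
\end{proof}

\section{Complete expansion of the eigenvalues}\label{sec:expansion}

From now on $\lambda_0=\lambda_j(0)$, and $m$ is its multiplicity as an eigenvalue of $\Omega_0$. We fix a circle $\mathcal C$ centered at $\lambda_0$ whose closed disc contains no other eigenvalue of $\Omega$ or of $\Omega_0$. The \emph{variations} are the $m$ differences $\lambda_i(\eps)-\lambda_0$ with $\lambda_i(0)=\lambda_0$.

\begin{proof}[Proof of Theorem \ref{thm:expansion}]
We have to show that $\lambda_j(\cdot)\in\cA$. Functions of $(\lambda,\eps)$ are regarded as functions of $\eps$ with values in a Banach space of continuous functions on $\mathcal C$.

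\medskip\noindent{\bf Step 1}. We claim that $T$ is invertible for small $\eps$ and that $T^{-1}\in\cA$.

Insert \eqref{eq:Rk} into \eqref{eq:T} and separate the two terms of each $R_k$. This gives power series in $\eps^{2s}$ and in $\eps$, multiplied by $1$, $\log\eps$ or $\eps^{N-2s}$. If \eqref{eq:D} holds, they converge by \eqref{eq:Pbound} and \eqref{eq:ck}. If it fails, they form an asymptotic expansion of $T$ by \eqref{eq:tail}.

If $2s<N$, every term except $T_0$ carries a small monomial. So $T\in\cA$ and $T\to T_0$, and the claim follows.

If $N=1\leq2s$, then $l_1=0$ and $l_k\geq1$ for $k\geq2$. Therefore
\begin{equation}\label{eq:T1d}
T=\tilde T+\tau P_0,\qquad\tau=\begin{cases}\pi^{-1}|\log\eps|+g(\lambda)-\kappa,&\text{if }s=1/2,\\ \eps^{1-2s}g(\lambda)-\kappa,&\text{if }s>1/2,\end{cases}
\end{equation}
where $\tilde T\in\cA$, $\tilde T=T_0+O(\eps^{2-2s})$, and $g$ is holomorphic outside the spectrum of $\Omega$. For $s>1/2$ we have $g(\lambda)=E_\lambda(0)+h_\lambda(0,0)=(G_\lambda\delta_0)(0)$. This does not vanish on $\mathcal C$, since otherwise $G_\lambda\delta_0$ would be an eigenfunction of $\Omega_0$. In both cases $\tau^{-1}\in\cA$ and $\tau^{-1}\to0$. As $\langle T_0^{-1}1,1\rangle>0$, the claim follows from
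\[
T^{-1}f=\tilde T^{-1}f-\frac{\langle\tilde T^{-1}f,1\rangle}{\tau^{-1}+\langle\tilde T^{-1}1,1\rangle}\,\tilde T^{-1}1 .
\]

\medskip\noindent{\bf Step 2}. Choose real $f_1,\dots,f_m\in C_c^\infty(\Omega_0)$ whose projections onto the $\lambda_0$-eigenspace of $\Omega_0$ are linearly independent. By Lemma \ref{lem:green}(i), $J_\eps G_\lambda f_i$ is a convergent power series in $\eps$. By \eqref{eq:krein} and Step 1, $\langle f_i,(G_\lambda-G^\eps_\lambda)f_n\rangle\in\eps^{N-2s}\cA$. This function is bounded by Lemma \ref{lem:continuity}, so it belongs to $\cA$ by Lemma \ref{lem:rellich}(i). Hence so do the matrices
\begin{equation}\label{eq:Ar}
A_r(\eps)=\left(-\frac1{2\pi\ii}\oint_{\mathcal C}(\lambda-\lambda_0)^r\langle f_i,G^\eps_\lambda f_n\rangle\,d\lambda\right)_{1\leq i,n\leq m},\qquad r=0,1 .
\end{equation}
Take real orthonormal eigenfunctions of $\Omega_\eps$ for the $m$ eigenvalues inside $\mathcal C$, and let $W$ be the matrix of their scalar products with the $f_n$. By the spectral theorem, $A_0=W^tW$ and $A_1=W^tVW$, where $V$ is the diagonal matrix of the variations. By Lemma \ref{lem:continuity}, $A_0(0^+)$ is positive definite. Thus the variations are the eigenvalues of the real symmetric matrix $A_0^{-1/2}A_1A_0^{-1/2}\in\cA$, and Lemma \ref{lem:rellich}(ii) concludes the proof.
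\end{proof}

\section{Leading term of the eigenvalue variation}\label{sec:leading}

Let $2s\leq N$, and in \eqref{eq:Ar} take as $f_i$ an orthonormal basis of the real eigenspace $\cE$. Then $A_0\to I$ by Lemma \ref{lem:continuity}. Since $G_\lambda u=u/(\lambda_0-\lambda)$ for $u\in\cE$, formula \eqref{eq:krein} shows that $A_1$ is the matrix of the quadratic form
\begin{equation}\label{eq:A1}
u\mapsto\frac{\eps^{N-2s}}{2\pi\ii}\oint_{\mathcal C}\langle T(\lambda,\eps)^{-1}J_\eps u,J_\eps u\rangle\,\frac{d\lambda}{\lambda-\lambda_0} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:leading}]
We give the real part of $X'$ the scalar product defined by \eqref{eq:capdual}. As $T^{-1}\to T_0^{-1}$, the form \eqref{eq:A1} equals $\eps^{N-2s}(1+o(1))\|J_\eps u\|^2$, uniformly in $u$. By the min-max principle, the variations are $\eps^{N-2s}(1+o(1))$ times the squared singular values of
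\[
J_\eps=\sum_{n\geq0}\eps^n\pi_n:\cE\to X' .
\]

A sequence $v_0,\dots,v_k$ is a $k$-chain if and only if $J_\eps\sum_i\eps^iv_i=\eps^k(p_k+O(\eps))$. Let $Y_k\subset X'$ be the space of all $p_k$ obtained from $k$-chains, and let $Y_{-1}=\{0\}$. The $k$-chains with $v_0=0$ are shifted $(k-1)$-chains, so they produce exactly $Y_{k-1}$, and $Y_{k-1}\subset Y_k$. Therefore each $u\in\cE_k$ is the initial term of a $k$-chain with $p_k\perp Y_{k-1}$. This $p_k$ depends linearly on $u$, and $Q_k(u)=\|p_k\|^2$.

Let $w_1,\dots,w_r$ be orthonormal eigenvectors of the forms $Q_k$ for all their positive eigenvalues, say $w_i\in\cE_{k_i}\ominus\cE_{k_i+1}$ with eigenvalue $\beta_i$. Complete them with an orthonormal basis $w_{r+1},\dots,w_m$ of $\bigcap_k\cE_k$. For any large $n$, the chains provide polynomial curves $w_i(\eps)=w_i+O(\eps)$ in $\cE$ such that
\[
J_\eps w_i(\eps)=\eps^{k_i}(y_i+O(\eps))\quad\text{for }i\leq r,\qquad J_\eps w_i(\eps)=O(\eps^n)\quad\text{for }i>r,
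\]
where the $y_i$ are mutually orthogonal and $\|y_i\|^2=\beta_i$. Hence $r$ squared singular values equal $\eps^{2k_i}(\beta_i+o(1))$, and the others are $O(\eps^{2n})$. Since $n$ is arbitrary, the analytic function $\bigwedge^{r+1}J_\eps$ vanishes identically, so these others are zero.

Suppose now that $s\leq1/2$ or $\dim_HK>N-1$. We claim that a polynomial $p\neq0$ is nonzero in $X'$. If $\dim_HK>N-1$, which includes the case $s<1/2$, this follows from Lemma \ref{lem:remez}. If $s=1/2$ and $p=0$ in $X'$, then $p\mu_K=0$. So $\mu_K$ is carried by $K\cap\{p=0\}$, which has finite $\mathcal H^{N-1}$ measure, contrary to the facts recalled in Section \ref{sec:X}.

By the claim, $v_0,\dots,v_k$ is a $k$-chain if and only if each $v_i$ vanishes at $0$ to order at least $k-i$. This gives the description of $\cE_k$ and \eqref{eq:Qthick}. If $u\in\bigcap_k\cE_k$, then by analyticity both $u$ and $(-\Delta)^su$ vanish in a ball. A function in $H^s$ with this property is zero \cite[Theorem 1.2]{GSU}.
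\end{proof}

In dimension one the same argument covers the remaining values of $s$. We denote by $\|\cdot\|_0$ the norm of $X_0'$ dual to \eqref{eq:riesz}, and by $\dist_0$ the corresponding distance.

\begin{proposition}\label{prop:1d}
Let $N=1\leq2s$. If $s>1/2$, assume that $K$ is infinite and contains $0$. The $\lambda_0$-eigenspace of $\Omega_0$ has an orthonormal basis such that $w_i=\chi_i+o(|x|^{\gamma_i})$ at $0$, where $\gamma_1<\dots<\gamma_m$ and $\chi_i$ is a nonzero multiple either of $|x|^{\gamma_i}$ with $\gamma_i=2s-1$, or of $x^{\gamma_i}$ with $\gamma_i\in\N_*$. The variations are asymptotic to the positive quantities
\[
\eps^{1-2s+2\gamma_i}\dist_0\big(\chi_i,\mathop{\rm span}\{\chi_1,\dots,\chi_{i-1}\}\big)^2\quad\text{if }\gamma_i>0,\qquad\frac{\pi\,w_i(0)^2}{|\log\eps|}\quad\text{if }\gamma_i=0 .
\]
\end{proposition}
\begin{proof}
An eigenfunction $w$ solves $L_{\lambda_0}w=c\,\delta_0$ in $\Omega$, with $c=0$ if $s=1/2$ and $w(0)=0$ if $s>1/2$. By Lemma \ref{lem:green}(i), $w-cE_{\lambda_0}$ is analytic near $0$. With \eqref{eq:E} and unique continuation, this gives the basis and shows that $\eps^{-\gamma_i}J_\eps w_i\to\chi_i$ in $X_0'$. The $\chi_i$ with $\gamma_i>0$ are linearly independent in $X_0'$, because a nontrivial combination of them and of $1$ has finitely many zeros.

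We use the following fact. Let linear maps into a Hilbert space send $w_i$ to $\rho_i(\eps)(y_i+o(1))$, where the $y_i$ are independent and $0<\rho_{i+1}=o(\rho_i)$. Then their singular values are asymptotic to $\rho_i\dist(y_i,\mathop{\rm span}\{y_1,\dots,y_{i-1}\})$. Indeed, the norm of the $i$-th exterior power is asymptotic to $\rho_1\cdots\rho_i\|y_1\wedge\dots\wedge y_i\|$.

If $s>1/2$, then $X=X_0\oplus\CC\delta_0$. So \eqref{eq:krein} and \eqref{eq:A1} hold, with the same proof, when $G_\lambda$ and $X$ are replaced by $G^0_\lambda=G_\lambda-g(\lambda)^{-1}G_\lambda\delta_0\otimes G_\lambda\delta_0$ and $X_0$. The form $T$ is then replaced by $T[\mu,\nu]-T[\mu,\delta_0]T[\nu,\delta_0]/T[\delta_0,\delta_0]$, which tends to $T_0$ on $X_0$ by \eqref{eq:T1d}. We conclude by applying the above fact to $J_\eps$ with values in $X_0'$.

If $s=1/2$, let $\tau_*=|\log\eps|/\pi$ and $T_*=T_0+\tau_*P_0$. By \eqref{eq:T1d}, $T-T_*=O(1/\tau_*)$ with respect to the norm defined by $T_*$. The multiple $\mu_*$ of $T_0^{-1}1$ with $\langle\mu_*,1\rangle=1$ is $T_*$-orthogonal to $X_0$. Hence, uniformly for real $f$,
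\[
\langle T^{-1}f,f\rangle=(1+o(1))\big(\|f\|_0^2+\tau_*^{-1}\langle\mu_*,f\rangle^2\big).
\]
We conclude by \eqref{eq:A1}, applying the same fact to $w\mapsto(J_\eps w,\tau_*^{-1/2}\langle\mu_*,J_\eps w\rangle)\in X_0'\times\R$.
\end{proof}

\section{Divergence of the expansion}\label{sec:divergence}

In this section \eqref{eq:D} fails. Thus $s$ is irrational, $2s\neq N$, and $d_k>0$ for all $k$. A quantity is called \emph{negligible} if it is $O(M^{-k})$ as $k\to\infty$ for every $M>0$. We need three lemmas. The first one isolates a single large coefficient.

\begin{lemma}\label{lem:arith}
There is an infinite set $\mathcal K\subset\N_*$ such that, for $k\in\mathcal K$ and $n=\log(1/d_k)$,
\begin{enumerate}[\rm(i)]
\item $n>k$, and $1/|c_k|$ is negligible;
\item $d_i\geq e^{-i}$ whenever $n<i\leq e^n/4$;
\item $|c_k|^{-1}\sum_{i\leq n,\,i\neq k}A^i|c_i|$ is negligible for every fixed $A>0$.
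\end{enumerate}
\end{lemma}
\begin{proof}
The sequence $g_k=(d_kk^{2sk})^{-1/k}$ is unbounded. Let $\mathcal K$ consist of the large $k$ such that $g_k>\max\{1,g_1,\dots,g_{k-1}\}$. Then $d_k<k^{-2sk}$, and (i) follows from \eqref{eq:ck}. Moreover $d_i>d_k$ for $i<k$, since $d_i\leq d_k$ would imply $g_i\geq g_k$.

Let $s_k=(l_k+N/2)/k$, so that $|s-s_k|=d_k/k$. We say that $i\in\N_*$ is \emph{linked} to $k$ if $is_k-N/2\in\Z$. In this case $d_i\leq id_k/k$, with equality if $i\leq e^n/4$. Hence no $i<k$ is linked to $k$. Neither is any $i\in(k,2k)$, because then $2k-i$ would be. If $i\leq e^n/4$ is not linked to $k$, then
\[
d_i\geq\frac1{2k}-\frac{id_k}k\geq\frac1{4k} .
\]
Thus $d_i\geq d_k=e^{-n}$ for all $i\leq e^n/4$, which gives (ii).

By \eqref{eq:ck}, the indices which are not linked contribute $O(k)$ to the sum in (iii). For linked $i\in[2k,n]$ we have $|c_i/c_k|\leq C^ik^{2sk}i^{-2si}\leq C^ii^{-si}$, and $\sum_{i\geq2k}(AC)^ii^{-si}$ is negligible.
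\end{proof}

The second lemma shows that adding an imaginary multiple of $P_l$ removes the kernel of a form, in a quantitative way.

\begin{lemma}\label{lem:pencil}
Let $\cT$ be the sum of a coercive and a compact real symmetric form on $X$. Assume one of the following:
\begin{enumerate}[\rm(1)]
\item $\ker\cT$ is trivial, or is spanned by a positive measure whose support has at least two points;
\item $\dim_HK>N-1$.
\end{enumerate}
Then there exist $C>1$ and $t_l\in[0,C^l]$ such that, for all large $l\in\N$,
\[
\|(\cT+\ii t_lP_l)\mu\|\geq C^{-l}\|\mu\|\qquad\text{for all }\mu\in X .
\]
\end{lemma}
\begin{proof}
(1) The operator $\cT$ is Fredholm, so $t_l=0$ works if the kernel is trivial. Otherwise let $\mu_0$ be the positive measure in the kernel with $\|\mu_0\|=1$. There is $A>1$ such that $\|P_l\|\leq A^l$ and $P_l[\mu_0,\mu_0]\geq A^{-l}$ for all $l\geq1$. Let $t_l=A^{-4l}$, and suppose that $\|\mu\|=1$ and $\|(\cT+\ii t_lP_l)\mu\|\leq t_l^2$. Write $\mu=\beta\mu_0+\mu'$ with $\mu'\perp\mu_0$. Then $\|\mu'\|\leq C\|\cT\mu\|\leq CA^{-3l}$, so $|\beta|\geq1/2$. Pairing with $\mu_0$ we obtain
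\[
A^{-4l}\geq|P_l[\mu,\mu_0]|\geq\tfrac12A^{-l}-CA^{-2l},
\]
which is false for large $l$.

(2) Let $|p|_1$ be the sum of the moduli of the coefficients of a polynomial $p$. For $\mu\in X$ let $p_i^\mu=|\cdot|^{2i}*\mu$, a polynomial of degree at most $2i$ which represents $P_i\mu$. We have $\Delta p_i^\mu=2i(2i+N-2)p^\mu_{i-1}$ and $|\Delta p_i^\mu|_1\leq2i(2i-1)|p_i^\mu|_1$. Hence $|p^\mu_i|_1$ is nondecreasing in $i$, and Lemma \ref{lem:remez} provides $C_0$ such that
\begin{equation}\label{eq:moments}
|p_i^\mu|_1\leq C_0^l\,\|P_l\mu\|\qquad\text{for }0\leq i\leq l,\ l\geq1 .
\end{equation}
Let $t_l=(2C_0)^l$. If the statement fails, then along a subsequence there are unit vectors $\mu_l\rightharpoonup\mu$ with $(\cT+\ii t_lP_l)\mu_l\to0$. Then $\|P_l\mu_l\|=O(1/t_l)$, and \eqref{eq:moments} gives $p_i^\mu=0$ for all $i$. So $e^{-|\cdot|^2}*\mu=0$, that is, $\mu=0$. It follows that $\liminf\cT[\mu_l,\bar\mu_l]>0$. But $\cT[\mu_l,\bar\mu_l]$ is the real part of $(\cT+\ii t_lP_l)[\mu_l,\bar\mu_l]$, which tends to $0$.
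\end{proof}

\begin{lemma}\label{lem:positive}
In cases {\rm(a)} and {\rm(b)} of Theorem \ref{thm:divergence} we have $m=1$. For small $\eps>0$, the kernel of $T(\lambda_j(\eps),\eps)$ is spanned by a positive measure whose support has at least two points. If $2s>N$, then $\lambda_1(0)$ is not an eigenvalue of $\Omega$.
\end{lemma}
\begin{proof}
We use two standard facts. First, replacing a sign-changing function by its modulus strictly decreases the Gagliardo seminorm, so the first eigenvalue of any bounded open set is simple and has a nonnegative eigenfunction. Second, if $0\leq v\in H^s$, $v\not\equiv0$, and $L_\lambda v=0$ near $x_0$, then $v(x_0)>0$; otherwise the singular integral $(-\Delta)^sv(x_0)$ would be negative. In particular $m=1$, and for $2s<N$ case (a) is contained in case (b).

Let $2s>N$ and let $v_0\geq0$ be the first eigenfunction of $\Omega_0$. Then $L_{\lambda_0}v_0=c\,\delta_0$ in $\Omega$, with $c\neq0$ because $v_0(0)=0$. If $u$ were a $\lambda_0$-eigenfunction of $\Omega$, we would have $c\,u(0)=\langle L_{\lambda_0}u,v_0\rangle=0$. Then $u$ would be a multiple of $v_0$, forcing $c=0$. This proves the last statement. Together with Theorem \ref{thm:leading} for $2s<N$, it shows that $\lambda=\lambda_j(\eps)$ is not an eigenvalue of $\Omega$ for small $\eps>0$.

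Let $v$ be a normalized real $\lambda$-eigenfunction of $\Omega_\eps$. We claim that there is $\rho>0$ with $\overline{B_\rho}\subset\Omega$ and $\lambda_1^s(B_\rho)>\lambda_0+1$ such that, for small $\eps$ and a suitable sign of $v$,
\begin{equation}\label{eq:sign}
v\geq0\text{ near }\partial B_\rho,\qquad\int_{|y|>\rho}\frac{v(y)\,dy}{|x-y|^{N+2s}}\geq0\quad\text{for }x\in B_\rho .
\end{equation}
In case (a) this is clear. In case (b), $v$ converges in $L^2$ to an eigenfunction which exceeds some $c_0>0$ on a ball $\overline{B_R}\subset\Omega$. The convergence is locally uniform in $\Omega_0$, by Lemma \ref{lem:green}(i) applied around points of $\Omega_0$. So for $\rho<R/2$ and small $\eps$ we have $v>c_0$ on $B_R\setminus B_{\rho/2}$. The integral over $B_R\setminus B_\rho$ is then at least $c\rho^{-2s}$, while the integral over $\R^N\setminus B_R$ is bounded independently of $\rho$. The claim follows for small $\rho$.

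Let $0\leq\varphi\in C_c^\infty(B_\rho)$, $t>0$ and $w=(t\varphi-v)^+\mathbf 1_{B_\rho}$. By the first condition in \eqref{eq:sign}, $w\in\Ds(B_\rho)$ and $t\varphi-w=\min\{v,t\varphi\}\mathbf 1_{B_\rho}\in\Ds(\Omega_\eps)$. The function $f=v-t\varphi+w$ is nonnegative in $B_\rho$, equals $v$ outside, and satisfies $fw=0$. So $\langle L_\lambda f,w\rangle$ is a negative multiple of $\iint w(x)f(y)|x-y|^{-N-2s}dx\,dy$, and it is nonpositive by \eqref{eq:sign}. Since $L_\lambda$ is nonnegative on $\Ds(B_\rho)$, we obtain
\[
t\langle L_\lambda v,\varphi\rangle=\langle L_\lambda v,w\rangle\leq t\langle L_\lambda\varphi,w\rangle-\langle L_\lambda w,w\rangle\leq\frac{t^2}4\langle L_\lambda\varphi,\varphi\rangle .
\]
Dividing by $t$ and letting $t\to0$, we find that $-L_\lambda v=\mu^\eps$ in $\Omega$ for a positive measure $\mu$. It spans the kernel by Lemma \ref{lem:krein}. If $2s<N$, its support is not a point because points are polar. If $2s>N$, then $v\geq0$ vanishes on $\eps K$, so the support is all of $K$ by the second fact above.
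\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:divergence}]
Suppose by contradiction that the terms of \eqref{eq:series} are bounded for some $\eps>0$. Then $F(z)=\sum F_\nu z^\nu$ is holomorphic near $0\in\CC^2$, and $\Lambda(\eps)=F(z(\eps))$ differs from $\lambda_j(\eps)$ by less than any power of $\eps$. After a change of chart, $\eps$, $\eps^{2s}$, $\eps^{|N-2s|}$ and $\eps^{N+1-2s}$ are all of the form $z(\eps)^\nu$ with $\nu\in\N^2$. In functions of $z$, each power of $\eps$ will stand for the corresponding power $z^\nu$. All constants denoted by $C$ and $c$ are positive and independent of $k$.

\medskip\noindent{\bf Step 1}. We split off the terms with small divisors. Let $\mathcal I=\{i:\alpha_i\geq3,\ d_i<e^{-i}\}$. For $i\in\mathcal I$ we write
\[
F^{i-1}R_i=c_iF^{i-1}\eps^{2s(i-1)}(P_{\alpha_i}-P_{l_i})+\omega_iP_{l_i},\qquad\omega_i(z)=c_iF(z)^{i-1}\big(\eps^{2s(i-1)}-\eps^{N-2s+2l_i}\big).
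\]
By \eqref{eq:Pbound} and \eqref{eq:ck}, we have $|c_i|\,\|P_{\alpha_i}-P_{l_i}\|\leq C^i$ for $i\in\mathcal I$, and $|c_i|\leq C^i$ for $i\notin\mathcal I$. Hence Proposition \ref{prop:T} gives
\begin{equation}\label{eq:split}
T(\Lambda(\eps),\eps)=U(z)+Z(z)+\sum_{i\in\mathcal I}\omega_i(z)P_{l_i}\qquad\text{at }z=z(\eps),
\end{equation}
where $U$ is holomorphic near $0$, $U(0)=T_0$, and $Z$ is defined as follows.

If $2s<N$, then $Z=\eps^{N-2s}\sum_iJ_\eps u_i\otimes J_\eps u_i/(\lambda_0-F)$, and we set $\Phi=F-\lambda_0$. Here $\Phi\not\equiv0$ by Theorem \ref{thm:leading}. If $2s>N$, then $H$ and $g$ are holomorphic at $\lambda_0$ by Lemma \ref{lem:positive}. In this case $Z=(\eps^{1-2s}g(F)-\kappa)P_0$, and we set $\Phi=\eps^{2s-1}$. In both cases $Z$ has rank at most $m$ and $\Phi Z$ is holomorphic.

We fix a polydisc $\mathcal P$ centered at $0$, of radius less than $1$, on which $F$, $\Phi$, $\Phi Z$, $U$ and $U^{-1}$ are holomorphic and bounded. On the real curve, as in \eqref{eq:tail},
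\begin{equation}\label{eq:omega}
|\omega_i(z(\eps))|\leq C^ii^{-2si}\eps^{2si-4} .
\end{equation}

For $k\in\mathcal K$ and $n=\log(1/d_k)$ as in Lemma \ref{lem:arith}, let
\[
T^{(k)}=U+Z+\sum_{i\in\mathcal I,\,i\leq n}\omega_iP_{l_i},\qquad Y=U^{-1}T^{(k)}-I .
\]
The index $i=k$ occurs in the sum. The ranges of these $P_{l_i}$ consist of polynomials of degree at most $2n$, so the rank of $Y$ is bounded by an integer $r\leq Cn^N$. The function
\[
D_k=\Phi^r\det(I+Y)=\sum_{i=0}^r\Phi^{r-i}\mathop{\rm tr}\textstyle\bigwedge^i(\Phi Y)
\]
is holomorphic in $\mathcal P$. Since $|c_k|\leq C^ke^n$, Lemma \ref{lem:arith} gives $|D_k|\leq(|\Phi|+\|\Phi Y\|)^r\leq C^{nr}$.

\medskip\noindent{\bf Step 2}. We claim that, for large $k\in\mathcal K$,
\begin{equation}\label{eq:upper}
|D_k|\leq C^{nr}\exp(-c\,e^n)\qquad\text{in }\tfrac12\mathcal P .
\end{equation}
Fix $k$, put $\theta=se^n/2-4$, and let $\eps\to0^+$. By \eqref{eq:omega} and Lemma \ref{lem:arith}(ii), the terms of \eqref{eq:split} omitted from $T^{(k)}$ add up to $O(\eps^\theta)$. Since $|\Phi(z(\eps))|$ is bounded below by a power of $\eps$, the derivative $\partial_\lambda T$ is bounded by a negative power of $\eps$ between $\Lambda(\eps)$ and $\lambda_j(\eps)$. Hence
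\[
T^{(k)}(z(\eps))=T(\lambda_j(\eps),\eps)+O(\eps^\theta).
\]
By Lemma \ref{lem:krein}, $T(\lambda_j(\eps),\eps)$ has a nontrivial kernel. So the least singular value of $I+Y$ is $O(\eps^\theta)$. Now $|\det(I+Y)|$ is the product of the singular values, and at most $r$ of them exceed $1$. Therefore
\[
|D_k(z(\eps))|\leq O(\eps^\theta)\,(|\Phi|+\|\Phi Y\|)^r=O(\eps^\theta).
\]
As $a/b$ is irrational, every $z^\nu$ occurring in the Taylor series of $D_k$ satisfies $a\nu_1+b\nu_2\geq\theta$. So $D_k$ vanishes at $0$ to order at least $\theta/\max\{a,b\}$. The Schwarz lemma on complex lines through $0$ gives \eqref{eq:upper}.

\medskip\noindent{\bf Step 3}. We claim that, for large $k\in\mathcal K$, there is a point of $\frac12\mathcal P$ at which
\begin{equation}\label{eq:lower}
|D_k|\geq C^{-kr} .
\end{equation}
Fix a small $\eps_0>0$, independent of $k$, such that $\zeta_0=z(\eps_0)\in\frac12\mathcal P$, $\Phi(\zeta_0)\neq0$, $U(\zeta_0)$ is coercive, and $\Lambda(\eps_0)$ is positive and lies inside $\mathcal C$. By \eqref{eq:split} and \eqref{eq:omega}, $\cT=T(\Lambda(\eps_0),\eps_0)$ is the sum of a coercive and a compact real symmetric form. In cases (a) and (b), either $\ker\cT$ is trivial, or $\Lambda(\eps_0)=\lambda_j(\eps_0)$ and Lemma \ref{lem:positive} applies. So Lemma \ref{lem:pencil} applies to $\cT$ in all cases. Let $t=t_{l_k}\in[0,C^k]$ be the number it provides.

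Write $a=a'+2sa''$ and $b=b'+2sb''$ with integer coefficients, and for $\vartheta\in\R$ let
\[
\zeta_\vartheta=\big(\eps_0^ae^{\ii a''\vartheta},\,\eps_0^be^{\ii b''\vartheta}\big)\in\tfrac12\mathcal P .
\]
At this point, the power of $z$ which stands for $\eps^{n_1+2sn_2}$ takes the value $\eps_0^{n_1+2sn_2}e^{\ii n_2\vartheta}$. Hence
\[
\omega_k(\zeta_\vartheta)=c_kF(\zeta_\vartheta)^{k-1}\Big(\eps_0^{2s(k-1)}e^{\ii(k-1)\vartheta}-\eps_0^{N-2s+2l_k}e^{-\ii\vartheta}\Big).
\]
The two terms nearly cancel for $\vartheta=0$, but they rotate in opposite directions. By Taylor's formula and \eqref{eq:omega},
\[
\big|\omega_k(\zeta_\vartheta)-\omega_k(\zeta_0)-\ii\,c_k\beta_k\vartheta\big|\leq C^k\big(|\vartheta|+|c_k|\vartheta^2\big),
\]
where
\[
\beta_k=\Lambda(\eps_0)^{k-1}\Big((k-1)\eps_0^{2s(k-1)}+\eps_0^{N-2s+2l_k}\Big)\geq C^{-k} .
\]
We choose $\vartheta=t/(c_k\beta_k)$. Then $|\vartheta|\leq C^k/|c_k|$, so $|\vartheta|$ and $|c_k|\vartheta^2$ are negligible. Between $\zeta_0$ and $\zeta_\vartheta$, the other terms of $T^{(k)}$ change by at most
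\[
C|\vartheta|\Big(1+\sum_{i\leq n,\,i\neq k}C^i|c_i|\Big),
\]
which is negligible by Lemma \ref{lem:arith}(iii). By \eqref{eq:omega} and $n>k$, the difference $T^{(k)}(\zeta_0)-\cT$ is negligible as well. Altogether,
\[
T^{(k)}(\zeta_\vartheta)-(\cT+\ii tP_{l_k})\quad\text{is negligible}.
\]
By Lemma \ref{lem:pencil}, every eigenvalue of $I+Y(\zeta_\vartheta)$ has modulus at least $C^{-k}$. At most $r$ of them differ from $1$, and $\Phi(\zeta_\vartheta)\to\Phi(\zeta_0)\neq0$. This proves \eqref{eq:lower}.

\medskip
Since $k<n$ and $r\leq Cn^N$, estimates \eqref{eq:upper} and \eqref{eq:lower} give $e^n\leq Cn^{N+1}$. This is false for large $k\in\mathcal K$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:expansion}, (iii) implies (i), which clearly implies (ii). By case (a) of Theorem \ref{thm:divergence}, (ii) implies (iii).
\end{proof}

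\appendix
\section{A Remez-type inequality}\label{sec:remez}

As above, $|p|_1$ is the sum of the moduli of the coefficients of $p$. Let $B$ be an open ball containing $K$ and $[-1,1]^N$. We use two classical inequalities for a polynomial $p$ of degree at most $n$, $n\geq1$. The first is $|p|_1\leq C^n\sup_B|p|$, which follows by expanding $p$ in products of Chebyshev polynomials. The second is the inequality of Brudnyi and Ganzburg \cite{BG}: if $p$ is real and $A\subset B$ has positive measure, then $\sup_B|p|\leq(4N|B|/|A|)^n\sup_A|p|$.

\begin{lemma}\label{lem:remez}
If $\dim_HK>N-1$, there exists $C$ such that $|p|_1\leq C^n\|p\|_{X'}$ for every $n\geq1$ and every complex polynomial $p$ of degree at most $n$.
\end{lemma}
\begin{proof}
The set $K$ carries a probability measure $\sigma\in H^{-t}$ for some $t\in(0,1/2)$ with $t\leq s$. If $s<1/2$ we take $t=s$ and a multiple of $\mu_K$. Otherwise we take a measure with finite $(N-2t)$-energy, where $N-1<N-2t<\dim_HK$. Since the Bessel kernel is positive, $\|f\sigma\|_{H^{-s}}\leq\|\sigma\|_{H^{-s}}$ whenever $|f|\leq1$. Hence $\int|p|\,d\sigma\leq C\|p\|_{X'}$. It remains to prove that $\int|p|\,d\sigma\geq C^{-n}$ when $\sup_B|p|=1$.

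Let $\eta>0$ and $w=\log(|p|^2+\eta)$. On each line, parametrized by arc length $r$, the function $w$ is a constant plus a sum of at most $2n$ functions $\log|r-\zeta|$ with $\zeta\in\CC\setminus\R$. The derivative of such a function is a multiple of a conjugate Poisson kernel, and its Fourier transform is bounded independently of $\zeta$. So its increment with step $h$ has $L^2(\R)$ norm at most $C|h|^{1/2}$. Integrating over parallel lines, we get
\[
\|w(\cdot+h)-w\|_{L^2(B)}\leq Cn|h|^{1/2}\qquad\text{for all }h\in\R^N .
\]
Let $\bar w$ be the mean of $w$ on $B$. Since $t<1/2$, it follows that $\|w-\bar w\|_{H^t(B)}\leq Cn$, and therefore $|\int w\,d\sigma-\bar w|\leq Cn$.

By Chebyshev's inequality, $w\leq\bar w+Cn$ on a subset of $B$ of measure at least $|B|/2$. The Brudnyi--Ganzburg inequality for $|p|^2+\eta$ then gives $1\leq(8N)^{2n}e^{\bar w+Cn}$, so $\bar w\geq-Cn$. By Jensen's inequality,
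\[
\int(|p|^2+\eta)^{1/2}\,d\sigma\geq\exp\left(\frac12\int w\,d\sigma\right)\geq C^{-n} .
\]
The constants do not depend on $\eta$, and we conclude by letting $\eta\to0$.
\end{proof}

\end{document}
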